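# A Classification of the Axiomatisable Extensions of Quantifier-Free Separation Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantifier-free separation logic with the separating conjunction and the magic wand has a complete axiomatisation, whereas its extension with list segments has none. We determine which predicates can be added. For heaps with one field and any finite family of predicates definable in counting monadic second-order logic, the extended logic is either PSPACE-complete or not recursively axiomatisable. The first case holds exactly when the family lies in one of three explicit classes, and this condition is decidable. We also prove a dichotomy, with an EXPSPACE upper bound, for records with any number of fields when fields can be compared. The negative half holds for arbitrary predicates. It covers every garbage-free data structure with arbitrarily large instances.

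## 1. Introduction

### Axiomatising separation logics

Separation logic [Rey02] describes memory with two connectives: the separating conjunction splits a heap and the magic wand extends it. Demri, Lozes and Mansutti [DLM21a] gave a complete Hilbert-style system for its quantifier-free fragment. Their proof reduces every formula to a Boolean combination of *core formulae*, which describe the named cells and count the others. This logic cannot describe the shape of unbounded data, for which verification relies on further predicates.

### Motivations

The conclusion of [DLM21a] calls for axiomatisations of richer logics, in particular with user-defined predicates. It also points out an obstacle: the valid formulae must be recursively enumerable. So far, this obstacle has been studied one extension at a time. The logic remains in PSPACE with a predicate for paths of length two [DGLM17]. It becomes undecidable if paths of length three are added as well, or with list segments [DLM21b], or with user-supplied inductive definitions [MPZ23]. Each undecidability proof uses an encoding built for the predicates at hand. The general question is the following.

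> For which families of predicates is quantifier-free separation logic axiomatisable?

### Contribution

We answer this question for all finite families definable in counting monadic second-order logic (CMSO). The answer is a semantic condition, *tameness*, stated in Section 3. Roughly, tame predicates observe at most one unnamed location of each unnamed cell, and cannot follow chains of such cells.

- Every tame CMSO-definable family gives a decidable logic (Section 4).
- Every non-tame family, however it is defined, gives a logic with no recursive axiomatisation (Sections 5 and 6).
- For the one-field logic of [DLM21a], there are exactly three maximal tame classes. The alternative is between PSPACE-completeness and non-axiomatisability, and one can decide which case holds (Section 7).

With several fields, our base logic includes atoms that compare two fields. With one field, we prove that such atoms make no difference to the classification.

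The main difficulty lies in the negative half. The predicate is unknown, and the logic has no variables with which to refer to the locations that the predicate observes. We show that any failure of tameness can be turned into an exact test on single cells.

## 2. Preliminaries

### 2.1. Quantifier-free separation logic with predicates

Fix $k\ge1$ and a countably infinite set $\mathrm{LOC}$ of *locations*. A *cell* is a tuple $e=(e_0,\dots,e_k)$ of locations, with *source* $e_0$ and *fields* $e_1,\dots,e_k$. A *heap* is a finite set of cells with distinct sources. We write $\mathrm{dom}(h)$ for its set of sources, which are called *allocated*, and $\mathrm{loc}(h)$ for the set of all locations it mentions. We identify a cell with a one-cell heap. The union of heaps with disjoint domains is $h+h'$.

The cell $e[\ell/v]$ is obtained by replacing every occurrence of $v$ in $e$ by $\ell$. A location is *fresh* if it occurs in none of the objects under consideration. When $k=1$, cells are written $u\mapsto v$, and $u\mapsto u$ is a *loop*.

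A *predicate* of arity $n$ is a set $P$ of pairs $(\bar a,h)$, with $\bar a\in\mathrm{LOC}^n$, that is closed under permutations of $\mathrm{LOC}$. These pairs are its *models*, and $P(\bar a,h)$ denotes the truth value. The predicate is *bounded* if its models have boundedly many cells. Throughout, $\mathcal P$ is a finite family of predicates.

The formulae of $\mathrm{SL}_k[\mathcal P]$ are
$$\varphi::= x=y\mid \mathsf{emp}\mid x.i=y\mid x.i=y.j\mid P(\bar x)\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi*\varphi\mid\varphi\mathrel{-\!\!*}\varphi ,$$
with $P\in\mathcal P$ and $1\le i,j\le k$. They are evaluated on a store, which maps variables to locations, and a heap $h$. When the store is clear, we identify a variable with its value.

- $\mathsf{emp}$ holds if $h$ is empty.
- $x.i=y$ holds if $x$ is allocated and its $i$th field is $y$.
- $x.i=y.j$ holds if $x$ and $y$ are allocated and these two fields agree.
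- $\varphi*\psi$ holds if $h=h_1+h_2$ for some $h_1\models\varphi$ and $h_2\models\psi$.
- $\varphi\mathrel{-\!\!*}\psi$ holds if $h+h'\models\psi$ for every $h'\models\varphi$ whose domain is disjoint from that of $h$.

We write $\mathrm{SL}^-[\mathcal P]$ for $\mathrm{SL}_1[\mathcal P]$ without the atoms $x.1=y.1$, and there we write $x\hookrightarrow y$ for $x.1=y$. Thus $\mathrm{SL}^-[\emptyset]$ is the logic of [DLM21a].

All these logics express $\mathsf{alloc}(x)$, $\mathsf{size}\le m$ and $\mathsf{size}=m$ in the usual way. We put
$$\varphi\mathrel{-\!\!\circledast}\psi:=\neg(\varphi\mathrel{-\!\!*}\neg\psi),\qquad \mathsf{cell}(x):=\mathsf{alloc}(x)\wedge\mathsf{size}=1,\qquad \oplus\varphi:=(\mathsf{size}=1)\mathrel{-\!\!\circledast}\varphi .$$
So $\oplus\varphi$ says that $\varphi$ holds after adding some cell.

### 2.2. CMSO-definable predicates

A pair $(\bar a,h)$ is a finite structure with universe $\bar a\cup\mathrm{loc}(h)$, constants $\bar a$, and relations $\{(e_0,e_i):e\in h\}$ for $1\le i\le k$. CMSO is monadic second-order logic with atoms that test the cardinality of a set modulo a constant. It defines the usual lists and trees, and the inductive predicates of the bounded-treewidth fragment of [IRS13]. In complexity statements, $\mathcal P$ is fixed.

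### 2.3. Axiomatisability

A logic is *axiomatisable* if its valid formulae are recursively enumerable. This is equivalent to having a sound and complete proof system with checkable proofs. The next observation comes from [DLM21a, Section 2.3].

**Lemma 2.1.** *If $\mathrm{SL}_k[\mathcal P]$ or $\mathrm{SL}^-[\mathcal P]$ is axiomatisable, then its satisfiability problem is decidable.*

*Proof.* A formula $\varphi$ is unsatisfiable iff $\neg\varphi$ is valid. It is satisfiable iff $(\mathsf{emp}\wedge\varepsilon)\Rightarrow(\varphi\mathrel{-\!\!\circledast}\top)$ is valid for some consistent and complete description $\varepsilon$ of the equalities between its variables. Both conditions are then recursively enumerable. ∎

## 3. Tame families of predicates

There are two ways to be tame. In the first, predicates do not see where unnamed cells point.

**Definition 3.1.** The family $\mathcal P$ is *target-blind* if
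$$P(\bar a,h+e)=P(\bar a,h+e[\ell/v])$$
whenever $P\in\mathcal P$, $e_0\notin\bar a$, $v\notin\bar a\cup\{e_0\}$, and $\ell$ is fresh.

For the second, we need to say which locations of a cell are observable. Let $X\subset\mathrm{LOC}$ be finite. A cell is *$X$-named* if its source is in $X$, and *$X$-anonymous* otherwise. A pair $(\bar a,h)$ is *$X$-admissible* for cells $e,e'$ if $\bar a\cup\mathrm{dom}(h)$ contains no location of $(\mathrm{loc}(e)\cup\mathrm{loc}(e'))\setminus X$. The fields of $h$ are unrestricted.

**Definition 3.2.** For $X$-anonymous cells, $e\approx_X e'$ means that $P(\bar a,h+e)=P(\bar a,h+e')$ for all $P\in\mathcal P$ and all $X$-admissible $(\bar a,h)$. The set of *visible* locations of $e$ is
$$F_X(e)=\{v\in\mathrm{loc}(e)\setminus X:\ e\not\approx_X e[\ell/v]\text{ for fresh }\ell\}.$$

**Lemma 3.3.**

1. *Whether $e\approx_X e'$ depends only on the equalities between the entries of $e,e'$ and on which entries lie in $X$. If $X\subseteq Y$, then $e\approx_Y e'$ implies $e\approx_X e'$. The relation $\approx_X$ is an equivalence.*
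2. *Equivalent cells have the same visible locations. If a permutation $\pi$ fixes $X\cup F_X(e)$ pointwise, then $\pi e\approx_X e$.*

*Proof.* In (1), only transitivity needs an argument. Let $e\approx_X e'\approx_X e''$, and let $(\bar a,h)$ be admissible for $e,e''$. Apply to $e'$ a permutation that fixes $X\cup\mathrm{loc}(e)\cup\mathrm{loc}(e'')$ and sends the other locations of $e'$ to fresh ones. The image is still equivalent to $e$ and to $e''$, and $(\bar a,h)$ is admissible for both pairs.

For (2), the permutations fixing $X$ act on the equivalence classes. The class of $e$ is fixed by those that also fix $\mathrm{loc}(e)$. By the least-support theorem [GP02], there is a least finite subset of $\mathrm{LOC}\setminus X$ whose pointwise stabiliser fixes this class. It consists of the locations whose exchange with a fresh one moves the class, so it is $F_X(e)$. ∎

**Definition 3.4.** The family $\mathcal P$ is *source-blind* if, for every $X$, each $\approx_X$-class contains a cell whose source is not visible. It is *keyed* if it is source-blind and $|F_X(e)|\le1$ for all $X$ and $e$. It is *tame* if it is target-blind or keyed.

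**Theorem 3.5 (Dichotomy).** *Let $k\ge1$.*

1. *If $\mathcal P$ is not tame, then $\mathrm{SL}_k[\mathcal P]$ is undecidable and not axiomatisable.*
2. *If $\mathcal P$ is tame and CMSO-definable, then satisfiability and validity for $\mathrm{SL}_k[\mathcal P]$ are in EXPSPACE. They are in PSPACE if $k=1$ or if $\mathcal P$ is target-blind.*

Part (2) needs some definability assumption. Indeed, "the number of cells belongs to $A$" is tame for every $A\subseteq\mathbb N$.

For $k=1$, tameness has a concrete form. Consider the following changes to one cell of $(\bar a,h)$, where the source $u$ is not in $\bar a$ and $\ell$ is fresh.

| Operation | Before | After | Condition |
|---|---|---|---|
| *redirect* | $u\mapsto v$ | $u\mapsto\ell$ | $v\notin\bar a\cup\{u\}$ |
| *move* | $u\mapsto v$ | $\ell\mapsto v$ | $v\ne u$ |
| *open* | $u\mapsto u$ | $\ell\mapsto u$ | |
| *lift* | $u\mapsto u$ | $\ell\mapsto\ell$ | |

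Let $\mathcal C_1$ be the class of predicates invariant under *redirect*. Let $\mathcal C_2$ consist of those invariant under *move* and *open*, and $\mathcal C_3$ of those invariant under *move* and *lift*.

**Theorem 3.6 (One field).** *If $\mathcal P$ is contained in none of $\mathcal C_1,\mathcal C_2,\mathcal C_3$, then $\mathrm{SL}^-[\mathcal P]$ is not axiomatisable. If $\mathcal P$ is CMSO-definable and contained in one of them, then validity for $\mathrm{SL}^-[\mathcal P]$ is PSPACE-complete. One can decide from the defining sentences which case holds.*

The three classes are incomparable, as the following predicates show.

- "The successor of $x$ is allocated" lies only in $\mathcal C_1$.
- "No two cells have the same target" lies only in $\mathcal C_2$.
- "No two non-loop cells have the same target" lies only in $\mathcal C_3$.

Each of these gives a PSPACE-complete logic, but any two together give a non-axiomatisable one.

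Call a predicate *garbage-free* if, in each model, every allocated location is reachable from an argument by following fields. Lists, doubly-linked lists and trees are examples.

**Corollary 3.7.** *Suppose that $\mathcal P$ contains a garbage-free predicate with a model in which some allocated location is at distance at least two from the arguments. Then $\mathrm{SL}_k[\mathcal P]$ is not axiomatisable, and neither is $\mathrm{SL}^-[\mathcal P]$ if $k=1$. This applies to every garbage-free predicate with arbitrarily large models.*

### Main ingredients of the method

For tame families, a heap can be abstracted as a distribution of coloured tokens over locations. Formulae can only count these tokens, up to a threshold and a period.

For non-tame families, we first recover a freshness quantifier by a majority vote. We then simulate quantification over locations on small heaps, and use it to define the $\approx_X$-class of a cell. From these classes we obtain either arbitrary finite graphs or arbitrary one-field heaps.

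## 4. A counting abstraction for tame families

In this section, $\mathcal P$ is tame and $X$ is a finite set containing the values of all variables under consideration. "Named" and "anonymous" refer to $X$.

### 4.1. Colours and keys

Each anonymous cell $e$ receives a *colour* and a *key* in $(\mathrm{LOC}\setminus X)\cup\{\bot\}$.

- If $\mathcal P$ is target-blind, the key is $e_0$. The colour is the orbit of $e$ under the permutations fixing $X$.
- Otherwise $\mathcal P$ is keyed. The key is the element of $F_X(e)$, or $\bot$ if there is none. The colour is the orbit of the $\approx_X$-class of $e$.

There are polynomially many colours in $|X|$. They can be computed in polynomial time, since by Lemma 3.3(1) the relation $\approx_X$ is given by a fixed finite table.

**Lemma 4.1.** *Let $\mathcal P$ be any source-blind family, and let $e\in h$ be anonymous. There is a cell $e^*\approx_X e$ with a fresh source, whose other locations are fresh or in $X\cup\mathrm{loc}(e)$, such that replacing $e$ by $e^*$ preserves $P(\bar a,h)$ for all $P\in\mathcal P$ and $\bar a\subseteq X$.*

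*Proof.* Put $Y=X\cup(\mathrm{loc}(e)\setminus\{e_0\})$, and choose $e^*\approx_Y e$ whose source is not visible. By Lemma 3.3(2), we may make all its locations outside $Y\cup F_Y(e)$ fresh, including its source. As $F_Y(e)\subseteq\{e_0\}$, the pair $(\bar a,h\setminus\{e\})$ is $Y$-admissible for $e,e^*$. Finally, $e^*\approx_X e$ by Lemma 3.3(1). ∎

**Lemma 4.2.** *Suppose that two heaps have the same named cells and, for each colour and key, the same number of anonymous cells. Then they agree on $P(\bar a)$ for all $P\in\mathcal P$ and $\bar a\subseteq X$.*

*Proof.* In the target-blind case, rename in each anonymous cell every location outside $X$, other than its source, to a fresh one. This preserves the predicates. The two resulting heaps differ by a permutation fixing $X$.

In the keyed case, cells with the same colour and key are equivalent by Lemma 3.3(2). Apply Lemma 4.1 to every anonymous cell of both heaps. Afterwards, the source of an anonymous cell occurs in no other cell of either heap. We can then turn one heap into the other by exchanging equivalent cells one at a time, and every intermediate context is admissible. ∎

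### 4.2. Abstract heaps

Let $\Gamma$ consist of the colours above and of *field colours* $(x,i)$, for $x\in X$ and $1\le i\le k$. An *abstract heap* is a map $\mu:\mathrm{LOC}\cup\{\bot\}\to\mathbb N^\Gamma$ that is zero almost everywhere. We read it as a distribution of coloured tokens.

The abstraction $\alpha(h)$ has one token for each anonymous cell, of its colour and placed at its key. For each named cell $e$ and each $i$, it has a token $(e_0,i)$ placed at $e_i$.

Call $\mu$ *proper* if the following hold.

- Field tokens lie in $\mathrm{LOC}$. Every other token lies in $\mathrm{LOC}\setminus X$ or at $\bot$, as its colour requires.
- For each $x\in X$, either each colour $(x,i)$ occurs exactly once or none occurs.
- In the target-blind case, each location carries at most one token of an anonymous cell.

Every $\alpha(h)$ is proper. Conversely, a proper $\mu$ is the abstraction of a *canonical heap* $h_\mu$. Its named cells are read from the field tokens. Every other token becomes a copy of a fixed cell of its colour, whose locations outside $X$, other than the key, occur nowhere else. In the keyed case, we choose that cell so that its source is not its key.

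We have $\alpha(h+h')=\alpha(h)+\alpha(h')$, and two converse properties.

- If $\alpha(h)=\mu_1+\mu_2$ with both summands proper, then $h$ splits accordingly.
- If $\nu$ and $\alpha(h)+\nu$ are proper, then $\nu=\alpha(h')$ for some $h'$ whose domain is disjoint from that of $h$. In the keyed case, use fresh sources for its anonymous cells.

By Lemma 4.2 and induction on $\varphi$, the truth of $\varphi$ depends only on $\alpha(h)$. We may therefore write $\mu\models\varphi$, with $*$ and $\mathrel{-\!\!*}$ interpreted by addition of proper abstract heaps.

### 4.3. Formulae count tokens

Assume now that $\mathcal P$ is CMSO-definable. Let $q\ge1$ be a common multiple of the moduli in its defining sentences.

For $t\ge1$, write $m\equiv_t m'$ if $m=m'$, or if both are at least $t$ and they are congruent modulo $q$. This is a congruence for addition, and we extend it to vectors coordinatewise. To *reduce* a number is to replace it by the least equivalent one, which is below $t+q$.

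**Lemma 4.3.** *Let $m\equiv_t m'$, $m=m_1+\dots+m_j$ and $t\ge\sum_i(t_i+q)$. Then $m'=m'_1+\dots+m'_j$ for some numbers $m'_i\equiv_{t_i}m_i$.*

*Proof.* Suppose $m\neq m'$. Then $m\ge t$, so $m_{i_0}\ge t_{i_0}$ for some $i_0$. Reduce each $m_i$ modulo $\equiv_{t_i}$. The new sum is at most $m'$ and is congruent to $m'$ modulo $q$. Add the difference to term $i_0$. ∎

The next lemma is a standard pumping argument (compare [Lam12]).

**Lemma 4.4.** *For every $s$ there is $T_s=2^{O(s)}$ with the following property. Let $A_n$ consist of a fixed structure $B$, which contains the constants, and $n$ copies of a gadget with at most $s$ elements. Suppose that the copies are attached to $B$ in the same way and are unrelated to each other. If $n\equiv_{T_s}n'$, then $A_n$ and $A_{n'}$ agree on the sentences defining $\mathcal P$.*

*Proof.* We may assume that all variables are set variables, with atoms for inclusion, being a singleton, containing a constant, having related elements, and modular cardinality. An assignment marks $B$ and each copy of the gadget.

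Put $T(0)=2$ and $T(d+1)=2^s(T(d)+q)$. We claim that a formula of quantifier depth $d$ depends only on the marking of $B$ and on the number of copies with each marking, up to $\equiv_{T(d)}$. This is clear for atoms. A new set refines each marking in at most $2^s$ ways, and Lemma 4.3 transfers this refinement to the other structure. ∎

For $t,T\ge2$, write $\mu\equiv_{t,T}\mu'$ if both of the following hold.

- $\mu(p)\equiv_t\mu'(p)$ for every $p\in X\cup\{\bot\}$.
- For each nonzero $\equiv_t$-class of vectors, the numbers of locations outside $X$ that carry a vector of this class in $\mu$ and in $\mu'$ are $\equiv_T$-equivalent.

This relation preserves properness and becomes finer as $t$ and $T$ grow. Its classes play the role of the core types of [DLM21a].

**Lemma 4.5.** *For every formula $\varphi$, with $|X|\le|\varphi|$, one can compute $t=O(|\varphi|)$ and $T=2^{|\varphi|^{O(1)}}$ such that $\equiv_{t,T}$-equivalent proper abstract heaps agree on $\varphi$.*

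*Proof.* We use induction on $\varphi$, treating $\mathrel{-\!\!\circledast}$ as primitive. For the atoms of the base logic, take $t=T=2$. For Boolean connectives, take maxima.

**Case $P(\bar x)$.** Put $t=T_{k+1}$. Reducing one entry of $\mu$ modulo $\equiv_t$ removes from $h_\mu$ copies of a single cell, with at most $k+1$ private locations each. By Lemma 4.4, this preserves $P$.

Once all entries are reduced, a location outside $X$ without field tokens, together with the private locations of its cells, forms a gadget. Its size is bounded by some $s=O(|\Gamma|)$. Put $T=T_s$. Lemma 4.4 lets us reduce the number of copies of each such gadget. A vector with a field token occurs at most once. So equivalent abstract heaps reduce to canonical heaps that are isomorphic over $X$.

We record that $s$, and hence $T$, is constant in two situations. In the target-blind case, the gadget is one cell. If $k=1$ and $\mathcal P$ is keyed, every class with a key $v\ne\bot$ contains a cell $u\mapsto v$ with $u\neq v$. Hence only one colour has keys in $\mathrm{LOC}$.

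For the two remaining cases, let $(t_i,T_i)$ be the parameters of $\varphi_i$. Once $t$ is chosen, put
$$T^*=\max(T_1,T_2),\qquad M=(t+q)^{2|\Gamma|},\qquad T=M(T^*+q).$$
Let $\mu\equiv_{t,T}\mu'$.

**Case $\varphi_1*\varphi_2$.** Put $t=t_1+t_2+2q$, and let $\mu=\mu_1+\mu_2$ witness the formula. At the points of $X\cup\{\bot\}$, split $\mu'$ by Lemma 4.3.

For each nonzero $\equiv_t$-class, sort the other locations $\ell$ of $\mu$ in that class according to the $\equiv_{t_1}$-class of $\mu_1(\ell)$ and the $\equiv_{t_2}$-class of $\mu_2(\ell)$. There are at most $M$ sorts. By Lemma 4.3, the corresponding locations of $\mu'$ can be divided into the same sorts, with $\equiv_{T^*}$-equivalent cardinalities.

A sort that is nonempty for $\mu'$ is nonempty for $\mu$. So Lemma 4.3 splits each vector of $\mu'$ as its sort prescribes. This gives $\mu'=\mu'_1+\mu'_2$ with $\mu'_i\equiv_{t_i,T_i}\mu_i$.

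**Case $\varphi_1\mathrel{-\!\!\circledast}\varphi_2$.** Put $t=\max(t_1,t_2)$, and let $\nu$ be an extension of $\mu$ witnessing the formula. Let $\nu'$ agree with $\nu$ on $X\cup\{\bot\}$.

Within each nonzero class of $\mu$, sort the other locations according to the $\equiv_t$-class of $\nu(\ell)$. Transfer the sorts to $\mu'$ as before, and give $\nu'$ a value in the prescribed class at each location. Finally, copy to fresh locations the remaining nonzero values of $\nu$, which lie where $\mu$ vanishes. Then $\nu'\equiv_{t,T^*}\nu$ and $\mu'+\nu'\equiv_{t,T^*}\mu+\nu$.

In both cases, the new abstract heaps are proper and the induction hypothesis applies. The bounds on $t$ and $T$ follow from the recurrences. ∎

*Proof of Theorem 3.5(2).* Describe an abstract heap by its values on $X\cup\{\bot\}$ and by a list of its other nonzero vectors, with multiplicities in binary. To decide satisfiability, try each equality pattern of the variables and evaluate $\varphi\mathrel{-\!\!\circledast}\top$ at the zero map.

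The evaluation is recursive. Each call first reduces the entries and multiplicities as Lemma 4.5 allows.

- For $*$, enumerate the lists of pairs $(\mu_1(\ell),\mu_2(\ell))$, with multiplicities, that sum to the current description and have proper components.
- For $\mathrel{-\!\!\circledast}$, enumerate the lists of pairs $(\mu(\ell),\nu(\ell))$ for which $\nu$ and $\mu+\nu$ are proper. It suffices to consider entries of $\nu$ below $t+q$, and multiplicities below $T+q$ for the pairs whose first component is zero.
- For an atom $P(\bar x)$, build $h_\mu$ and evaluate the CMSO sentence in space polynomial in the size of $h_\mu$.

The recursion depth is linear. The lists and the reduced canonical heaps have at most exponential size, which gives EXPSPACE.

Suppose that $k=1$ or that $\mathcal P$ is target-blind. At most $k|X|$ locations carry field tokens. At every other location outside $X$, the vector is a multiple of a unit vector. So the lists have polynomial length. The thresholds for atoms are constant, so the reduced canonical heaps have polynomial size too. This gives PSPACE. ∎

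## 5. Simulating quantifiers on small heaps

From now on, $\mathcal P$ is arbitrary. We use logical notation for operations on predicates as well as for formulae.

### 5.1. Fresh locations by majority

**Definition 5.1.** A predicate $R(\bar x)$ is *definable* if there is a formula $\varphi(\bar x,\bar z)$ that has the truth value of $R$ on every heap, whenever the auxiliary variables $\bar z$ have pairwise distinct values outside $\bar x$. It is *locally definable* if $R\wedge\mathsf{size}\le m$ is definable for every $m$.

The values of $\bar z$ may occur in the heap. Consequently, definable predicates are closed under all connectives and under substitution of variables. Moreover, **adding a definable predicate to $\mathcal P$ preserves decidability**. It suffices to substitute its definition and to require that the auxiliary variables be distinct from each other and from the remaining variables.

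For a predicate $R(\bar x,y)$, let $\mathsf Ny\,R$ hold at $(\bar a,h)$ if $R(\bar a,d,h)$ holds for fresh $d$. The choice of $d$ is irrelevant. This is the freshness quantifier of [GP02].

**Lemma 5.2.** *Locally definable predicates are closed under Boolean connectives, $*$ and $\mathsf N$. They are closed under $\mathrel{-\!\!\circledast}$ and $\mathrel{-\!\!*}$ when the left argument is bounded. A bounded locally definable predicate is definable. The same holds in $\mathrm{SL}^-[\mathcal P]$.*

*Proof.* Only $\mathsf N$ needs an argument. Let $\varphi(\bar x,y,\bar z)$ define $R\wedge\mathsf{size}\le m$. Take $2(k+1)m+1$ new auxiliary variables $y_i$. A heap with at most $m$ cells mentions at most $(k+1)m$ of their values, so a majority of them are fresh. Hence $(\mathsf Ny\,R)\wedge\mathsf{size}\le m$ is defined by saying that a majority of the formulae $\varphi(\bar x,y_i,\bar z)$ hold. ∎

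### 5.2. Indirect arguments

Following an idea of [DLM21b], we store values in cells, called *registers*. Divide the arguments of a predicate $R(\bar x;\bar\xi)$ into *direct* ones $\bar x$ and *indirect* ones $\bar\xi$. Indirect arguments are written with Greek letters.

Define $\widehat R(\bar x,\bar r)$ to hold on $h$ if the locations $\bar r$ are distinct and allocated, and $R(\bar x;\bar b)$ holds on $h$ with the cells at $\bar r$ removed. Here $b_i$ is the first field of $r_i$. We call $R$ *accessible* if $\widehat R$ is locally definable in $\mathrm{SL}_k[\mathcal P]$. In particular, $\widehat R$ is definable when $R$ is accessible and bounded.

**Lemma 5.3.** *The definable predicates and the atoms $\xi=\zeta$, $\xi=x$ and $x.i=\xi$ are accessible. Accessible predicates are closed under Boolean connectives, $\mathsf Ny$, $\exists\xi$, $R*\top$ and $\oplus R$.*

*Proof.* Let $\mathsf{Reg}$ say that the registers are distinct and allocated. An unused indirect argument is added by forming $\widehat R*\mathsf{cell}(r)$. The three atoms become
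$$\mathsf{Reg}\wedge r.1=r'.1,\qquad r.1=x,\qquad x\ne r\wedge x.i=r.1 .$$
Negation becomes $\mathsf{Reg}\wedge\neg\widehat R$. Conjunction, $\mathsf Ny$ and ${}*\top$ commute with the hat. The predicate $\exists\xi\,R$ becomes $\mathsf Nr\,(\mathsf{cell}(r)\mathrel{-\!\!\circledast}\widehat R)$.

For $\oplus R$, consider $\mathsf{Reg}\wedge\oplus\widehat R$. It cannot add a cell at the source of a register. By invariance under permutations, this does not matter if the sources of the registers are fresh for the arguments of $R$ and for the rest of the heap. We ensure this by first moving each register to a fresh source, replacing a predicate $S(r)$ by
$$\mathsf Nr'\,\big(\mathsf{cell}(r')\mathrel{-\!\!\circledast}(r'.1=r.1\wedge(\mathsf{cell}(r)*S(r')))\big).\qquad∎$$

We use two consequences repeatedly. First, any permutation-invariant relation between finitely many locations is a Boolean combination of equalities, and hence is accessible.

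Second, let $K$ be a heap whose sources are given by direct arguments and whose fields are given by direct or indirect arguments. If $R$ is accessible, so is "$R$ holds after adding $K$". Require that the sources of $K$ be unallocated, add $|K|$ cells, and specify their fields by atoms.

We often describe a predicate with the help of particular locations, such as those of a finite set $X$. These locations are then regarded as further direct arguments, required to be distinct, and the predicate is extended by invariance.

### 5.3. Observing one cell

**Lemma 5.4.** *Let $\rho(X,\bar x,\bar\xi,g)$ be a permutation-invariant condition that depends on the cell $g$ only through its $\approx_X$-class. Then the following predicate is accessible: "the heap is a single $X$-anonymous cell $g$, and $\rho$ holds".*

*Proof.* Pairs of $X$-anonymous cells fall into finitely many orbits under the permutations fixing $X$. For each orbit of inequivalent pairs, choose a representative $(e,e')$, a predicate $P$, and an admissible $(\bar a,h)$ on which $P$ distinguishes them. Let $\bar c$ list $(\bar a\cup\mathrm{dom}(h))\setminus X$. Let $\bar v$ list the remaining locations of $h$ outside $X$.

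For an $X$-anonymous cell $g$ and a tuple $\bar\zeta$, define $\tau(g,\bar\zeta)$ as follows. In $(\bar a,h)$, replace $\bar c$ by distinct fresh locations and $\bar v$ by $\bar\zeta$. Then add $g$ and evaluate $P$. With $g$ as the current heap, this test is accessible by Lemma 5.3.

Equivalent cells give the same result for all $\bar\zeta$, because the context is admissible. Inequivalent cells give different results for one of the chosen tests and some $\bar\zeta$. Therefore, if $\bar\eta$ is a tuple of $k+1$ indirect arguments that forms an $X$-anonymous cell,
$$g\approx_X\bar\eta\quad\Longleftrightarrow\quad\bigwedge_\tau\forall\bar\zeta\ \big(\tau(g,\bar\zeta)\Leftrightarrow\tau(\bar\eta,\bar\zeta)\big).$$
Here $\tau(\bar\eta,\bar\zeta)$ is an invariant relation between locations, so the right-hand side is accessible. The required predicate is now expressed by $\exists\bar\eta\,(g\approx_X\bar\eta\wedge\rho(X,\bar x,\bar\xi,\bar\eta))$. ∎

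## 6. Non-tame families are not axiomatisable

A non-tame family is of one of two kinds. Either it is source-blind and some cell has two visible locations, or it is neither source-blind nor target-blind. We treat these cases in turn.

### 6.1. Two visible locations

We use Trakhtenbrot's theorem for graphs: it is undecidable whether a first-order sentence holds in some finite simple graph [EF99]. We may restrict attention to graphs without isolated vertices, by adding a vertex adjacent to all others and relativising the sentence.

**Proposition 6.1.** *If $\mathcal P$ is source-blind and $|F_X(e)|\ge2$ for some $X$ and $e$, then $\mathrm{SL}_k[\mathcal P]$ is undecidable.*

*Proof.* We may assume that $e_0\notin F_X(e)$. Fix a set $Y$ of $|F_X(e)|-2$ locations outside $X$.

Let $\theta$ be a sentence about graphs, in which each of the variables $\xi_1,\dots,\xi_n$ is quantified once. Reserve registers $r_1,\dots,r_n$. Let $\mathsf{Edge}(\xi,\zeta)$ say that the heap is a single cell $g$, with source outside $X\cup\bar r$, such that
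$$\xi\ne\zeta,\qquad\xi,\zeta\notin Y,\qquad F_X(g)=Y\cup\{\xi,\zeta\}.$$
It is accessible by Lemma 5.4.

The cells satisfying $\mathsf{Edge}$ in a heap define a finite simple graph without isolated vertices. Every such graph arises up to isomorphism: for each edge, use a permuted copy of $e$ with a fresh source.

Translate $\theta$ into $\theta'$ as follows, leaving Boolean connectives unchanged.

- Adjacency of $\xi_i$ and $\xi_j$ becomes $\widehat{\mathsf{Edge}}(r_i,r_j)*\top$.
- The equality $\xi_i=\xi_j$ becomes $r_i.1=r_j.1$.
- The formula $\exists\xi_i\,\psi$ becomes $\mathsf{cell}(r_i)\mathrel{-\!\!\circledast}((\widehat V(r_i)*\top)\wedge\psi')$, where $V(\xi):=\exists\zeta\,\mathsf{Edge}(\xi,\zeta)$.

The two hatted predicates are bounded, hence definable. Adding registers does not change the graph. So $\theta$ has a finite model without isolated vertices iff $\theta'$ is satisfiable with $X,Y,\bar r$ pairwise distinct and $\bar r$ unallocated. ∎

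### 6.2. Visible sources and visible targets

The argument has three steps. Failure of source-blindness gives a test for allocation. Together with failure of target-blindness, this test produces a cell with a visible location other than its source. Such cells then simulate one-field heaps.

**Lemma 6.2.** *If $\mathcal P$ is not source-blind, then $\mathsf{alloc}(\xi)$ is accessible.*

*Proof.* Choose $X$ and $e$ such that every cell equivalent to $e$ has its source in $F_X(e)$. In particular $e_0\in F_X(e)$. Put $Y=F_X(e)\setminus\{e_0\}$.

For $\xi\notin X\cup Y$, let $e^\xi$ be the image of $e$ under the transposition of $e_0$ and $\xi$. Let $C(\xi)$ say that the heap is a single cell $g\approx_X e^\xi$ whose source is not in $Y$. This predicate is accessible by Lemma 5.4. Every such $g$ has source $\xi$, and $e^\xi$ is one of them. We claim that
$$\mathsf{alloc}(\xi)\quad\Longleftrightarrow\quad\mathsf NX\,\mathsf NY\,\big((C(\xi)*\top)\vee\neg{\oplus}(C(\xi)*\top)\big).$$
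If $\xi$ is unallocated, the first disjunct fails, and the second fails because $e^\xi$ can be added. If $\xi$ is allocated, either its cell satisfies $C(\xi)$, or no extension of the heap contains a cell that does. ∎

**Lemma 6.3.** *Suppose that $\mathcal P$ is neither source-blind nor target-blind. After adding at most one definable predicate to $\mathcal P$, there are $X$ and $g$ with $F_X(g)\not\subseteq\{g_0\}$.*

The difficulty is that the target of a cell may matter only when it is itself allocated, and such contexts are not admissible. We first detect that two cells are linked. We then recover the direction of the link by counting, since a cell has only $k$ fields.

*Proof.* Assume that $F_X(g)\subseteq\{g_0\}$ for all $X$ and $g$, as otherwise there is nothing to prove. Choose a failure of target-blindness,
$$P(\bar a,h+e)\ne P(\bar a,h+e[\ell/v]).$$
Put $u=e_0$ and $X=(\bar a\cup\mathrm{loc}(h+e))\setminus\{u,v\}$. If $v\notin\mathrm{dom}(h)$, then $(\bar a,h)$ is admissible and $v\in F_X(e)$, contrary to our assumption. Hence $h=K+e'$, where $e'_0=v$ and $\mathrm{dom}(K)\subseteq X$.

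**Step 1: detecting a link.** Let $g,g'$ have distinct sources outside $X$. Let $\pi$ fix $X$ and send $u,v$ to $g_0,g'_0$. Put
$$f(g,g')=P(\bar a,\pi K+g+g').$$
Call $(g,g')$ *suitable* if $g\approx_X\pi e$ and $g'\approx_X\pi e'$. By our assumption and Lemma 3.3(2), neither definition depends on the choice of $\pi$.

Let $\tilde e=e[\ell/v]$ and $\tilde e'=e'[\ell'/u]$, with $\ell'$ fresh. Then $\tilde e\approx_X e$ and $\tilde e'\approx_X e'$. Call a suitable pair *linked* if $f(g,g')\ne f(\tilde e,\tilde e')$. One of $(e,e')$ and $(\tilde e,e')$ is linked, since $f$ distinguishes them.

*Claim. In a linked pair, at least one cell mentions the source of the other.*

Suppose that $(g,g')$ is suitable and neither cell does. We may assume $g_0=u$ and $g'_0=v$. Neither $g$ nor $\tilde e$ mentions $v$, so $(\bar a,K+g')$ is admissible for them. This gives $f(g,g')=f(\tilde e,g')$. Neither $g'$ nor $\tilde e'$ mentions $u$, so likewise $f(\tilde e,g')=f(\tilde e,\tilde e')$. The pair is not linked, which proves the claim.

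Let $B(\xi,\zeta)$ say that the heap consists of a linked pair with sources $\xi$ and $\zeta$, in this order. It is accessible. Lemma 6.2 identifies each of the two cells, Lemma 5.4 tests suitability, and $f$ is evaluated by adding the renamed heap $K$.

**Step 2: orienting the link.** We distinguish two cases.

- (a) In some linked pair $(g,g')$, only one cell mentions the source of the other. Exchanging the roles of the two components if necessary, assume that $g$ mentions $g'_0$ and $g'$ does not mention $g_0$. Put $N=k+1$.
- (b) In every linked pair, each cell mentions the source of the other. Choose any linked pair $(g,g')$, and put $N=1$.

Define the bounded accessible predicate
$$W(\zeta):=\ \mathsf{size}=N\wedge\neg\mathsf{alloc}(\zeta)\wedge\oplus\Big(\mathsf{alloc}(\zeta)\wedge\forall\xi\,\big((\mathsf{alloc}(\xi)\wedge\xi\ne\zeta)\Rightarrow B(\xi,\zeta)*\top\big)\Big).$$
It says that some new cell at $\zeta$ is linked with all $N$ cells of the heap.

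If no cell of the heap mentions $\zeta$, then $W(\zeta)$ fails. This is immediate in case (b). In case (a), the claim would force the new cell to mention $k+1$ distinct sources in its $k$ fields.

Put $w=g'_0$. Let $H$ consist of $g$ and $N-1$ copies of $g$ in which $g_0$ is renamed to distinct fresh locations. Each of these cells is linked with $g'$, because in case (a) the cell $g'$ does not mention $g_0$. So $W(w)$ holds on $H$.

Now replace $w$ by a fresh location in the cells of $H$, one cell at a time. At the end, $W(w)$ fails. Hence its truth value changes at some step, say when the cell $g^*$ is modified.

Add the definable predicate $\widehat W$ to $\mathcal P$. Take as context the other $N-1$ cells at that step, together with a register that has a fresh source and holds $w$. This context is $X$-admissible, since none of its sources occurs in $g^*$ or in its modification. Thus $w\in F_X(g^*)$ for the enlarged family, and $w\ne g^*_0$. ∎

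We now use the following result of Demri, Lozes and Mansutti.

**Theorem 6.4 [DLM21b].** *Satisfiability is undecidable for $\mathrm{SL}^-[\emptyset]$ extended with the predicates $\mathsf{reach}(x,y)=2$ and $\mathsf{reach}(x,y)=3$, which assert a path from $x$ to $y$ of length two and three, respectively.*

Both predicates, like $x\hookrightarrow y$, have the form $R*\top$ with $R$ bounded.

**Proposition 6.5.** *If $\mathsf{alloc}(\xi)$ is accessible and $F_X(e)\not\subseteq\{e_0\}$ for some $X$ and $e$, then $\mathrm{SL}_k[\mathcal P]$ is undecidable.*

*Proof.* Write $S(g)=F_X(g)\setminus\{g_0\}$. Fix a set $Y$ of $|S(e)|-1$ locations outside $X$, and one more location $c$. Put $Z=X\cup Y\cup\{c\}$.

For $\xi,\zeta\notin Z$, say that a cell $g$ *codes* $\xi\mapsto\zeta$ if $g_0=\xi$ and
$$S(g)=\begin{cases}Y\cup\{\zeta\}&\text{if }\zeta\ne\xi,\\ Y\cup\{c\}&\text{if }\zeta=\xi.\end{cases}$$
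Let $\mathsf{Pt}(\xi,\zeta)$ say that the heap is a single cell coding $\xi\mapsto\zeta$. It is accessible by the hypothesis and Lemma 5.4. A cell codes at most one pair. Every pair over $\mathrm{LOC}\setminus Z$ is coded by a permuted copy of $e$.

The definable predicate
$$\mathsf{wf}:=\neg\big((\mathsf{size}=1\wedge\neg\exists\xi\,\exists\zeta\,\mathsf{Pt}(\xi,\zeta))*\top\big)$$
says that every cell codes a pair. A heap $h$ satisfying it decodes to a one-field heap $\delta(h)$ over $\mathrm{LOC}\setminus Z$, with the same domain. The splittings of $h$ correspond to those of $\delta(h)$. Every extension of $\delta(h)$ over $\mathrm{LOC}\setminus Z$ comes from an extension of $h$ satisfying $\mathsf{wf}$.

Let $R(\bar x)$ be a bounded one-field predicate. It has finitely many models up to isomorphism. On decoded heaps, a model with $j$ cells is described by
$$\mathsf{size}=j\ \wedge\ \exists\bar\xi\,\exists\bar\zeta\,\Big(\varepsilon(\bar x,\bar\xi,\bar\zeta)\wedge\bigwedge_{i\le j}(\mathsf{Pt}(\xi_i,\zeta_i)*\top)\Big),$$
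where $\varepsilon$ is its equality pattern. The disjunction $R^\circ$ of these descriptions is definable.

Translate a formula $\varphi$ of Theorem 6.4 into $\varphi'$ by replacing each atom $R*\top$ by $R^\circ*\top$, and each $\varphi_1\mathrel{-\!\!*}\varphi_2$ by $(\mathsf{wf}\wedge\varphi'_1)\mathrel{-\!\!*}\varphi'_2$. Everything else is unchanged. Suppose that $h\models\mathsf{wf}$ and that the variables of $\varphi$ have values outside $Z$. By induction, $h\models\varphi'$ iff $\delta(h)\models\varphi$.

Since $\mathrm{LOC}\setminus Z$ is infinite, $\varphi$ is satisfiable iff $\varphi'\wedge\mathsf{wf}$ is satisfiable with the locations of $Z$ pairwise distinct and different from the variables of $\varphi$. ∎

*Proof of Theorem 3.5(1).* If $\mathcal P$ is source-blind, it has a cell with two visible locations, and Proposition 6.1 applies. Otherwise, Lemmata 6.2 and 6.3 give the hypotheses of Proposition 6.5 for $\mathcal P$ with at most one definable predicate added. In both cases $\mathrm{SL}_k[\mathcal P]$ is undecidable. By Lemma 2.1, it is not axiomatisable. ∎

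## 7. The one-field logic

Let $k=1$. We first remove the atoms that compare fields, and then make tameness explicit.

**Lemma 7.1.** *If $\mathcal P$ is not target-blind, then $x.1=x'.1$ is definable in $\mathrm{SL}^-[\mathcal P]$.*

*Proof.* It suffices to find a locally definable $E(x,x')$ that expresses $b=b'$ on the heaps $\{x\mapsto b,\ x'\mapsto b'\}$ with $x\ne x'$ and $b,b'\notin\{x,x'\}$. Indeed, let $G$ describe the heaps of this form. Then $x.1=x'.1$ is equivalent to
$$(x=x'\wedge\mathsf{alloc}(x))\vee(x\hookrightarrow x\wedge x'\hookrightarrow x)\vee(x\hookrightarrow x'\wedge x'\hookrightarrow x')\vee((G\wedge E)*\top).$$

Fix $P\in\mathcal P$ that is not target-blind. Call $(\bar a,h,r,v)$ *sensitive* if $r\mapsto v$ is a cell of $h$, $v\notin\bar a\cup\{r\}$, and making this cell point to a fresh location changes $P(\bar a,h)$. We allow $r\in\bar a$. Sensitive tuples exist.

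**Case 1: some sensitive tuple has $v\notin\mathrm{dom}(h)$.** Let $r,r_1,\dots,r_m$ be the sources of the cells pointing to $v$, and let $h_0$ be the rest of $h$. The heap $h_0$ does not mention $v$. Let $\bar c$ list the locations of $(\bar a,h)$ other than $v,r,r_1,\dots,r_m$.

Define $Q(x,\bar y)$ on heaps with domain $\{x\}\cup\bar y$ as follows. In $(\bar a,h_0)$, rename $r$ to $x$, each $r_i$ to $y_i$, and $\bar c$ to fresh locations. Add the renamed $h_0$, and evaluate $P$ at the renamed $\bar a$. By Lemma 5.2, $Q$ is definable.

Suppose that $x,\bar y$ are distinct and point to locations $b,\bar b$ outside $\{x\}\cup\bar y$. Then $Q$ depends only on the equality pattern of $(b,\bar b)$. By sensitivity, it distinguishes $b=b_1=\dots=b_m$ from $b\ne b_1=\dots=b_m$.

Let $D$ describe the heaps with domain $\bar y$ whose targets avoid $x,x',\bar y$. Put
$$E:=\mathsf N\bar y\,\Big(D\mathrel{-\!\!*}\big((Q(x,\bar y)*\top)\Leftrightarrow(Q(x',\bar y)*\top)\big)\Big).$$
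If $b=b'$, the two patterns always agree. If $b\ne b'$, making every $y_i$ point to $b$ refutes $E$.

**Case 2: every sensitive tuple has $v\in\mathrm{dom}(h)$.** Fix one such tuple. Let $\bar c$ list its locations other than $r$ and $v$, and rename $r$ to $x$.

Let $A(x,\bar c)$ hold on the two-cell heaps $\{x\mapsto b,\ g\}$ with $b,g_0\notin\{x\}\cup\bar c$ that satisfy the following condition. After adding some cells whose sources are $\mathrm{dom}(h)\setminus\{r,v\}$, making $x$ point to a fresh location changes $P(\bar a)$. The value of $P$ after this change is expressed by
$$\mathsf Nd\,\big(\mathsf{cell}(x)*((\mathsf{cell}(x)\wedge x\hookrightarrow d)\mathrel{-\!\!\circledast}P(\bar a))\big),$$
so $A$ is definable.

If $A$ holds, we have a sensitive tuple with target $b$. By the assumption of this case, $b$ is allocated, and therefore $b=g_0$. Conversely, for every $b\notin\{x\}\cup\bar c$, some $g$ with source $b$ satisfies $A$: rename the cell of $h$ at $v$. It follows that
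$$b\ne b'\quad\Longleftrightarrow\quad\mathsf N\bar c\,\big((\mathsf{size}=2)\mathrel{-\!\!\circledast}(A(x,\bar c)*A(x',\bar c))\big),$$
since the two added cells must have the sources $b$ and $b'$. Take the negation as $E$. ∎

**Lemma 7.2.** *The family $\mathcal P$ is target-blind iff $\mathcal P\subseteq\mathcal C_1$. It is keyed iff $\mathcal P\subseteq\mathcal C_2$ or $\mathcal P\subseteq\mathcal C_3$.*

*Proof.* The first statement restates Definition 3.1.

Suppose that $\mathcal P$ is invariant under *move*. For $v\ne u$ and $\ell\notin X\cup\{u,v\}$, we have $(u\mapsto v)\approx_X(\ell\mapsto v)$. To see this, move both cells to a source that is fresh for the context. So only the target of a non-loop cell can be visible. In the same way, invariance under *open* makes each loop equivalent to a non-loop cell. Invariance under *lift* leaves loops with no visible location. In either case, $\mathcal P$ is keyed.

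Conversely, let $\mathcal P$ be keyed. Take $u\ne v$ and $X=\{v\}$, and suppose that $u\in F_X(u\mapsto v)$. By source-blindness, this cell is equivalent to one that mentions $u$ but has another source, that is, to some $\ell\mapsto u$. For fresh $v'$, Lemma 3.3(1) gives
$$(u\mapsto v)\approx_{\{v,v'\}}(\ell\mapsto u)\approx_{\{v,v'\}}(u\mapsto v').$$
Hence $(u\mapsto v)\approx_\emptyset(u\mapsto v')$. After renaming, this says that the target of $\ell\mapsto u$ is not visible, a contradiction. Thus $u\notin F_X(u\mapsto v)$, which gives invariance under *move*.

Finally, if $F_\emptyset(u\mapsto u)$ is empty, then $\mathcal P$ is invariant under *lift*. Otherwise, source-blindness gives $(u\mapsto u)\approx_\emptyset(\ell\mapsto u)$, and $\mathcal P$ is invariant under *open*. ∎

*Proof of Theorem 3.6.* If $\mathcal P$ lies in none of the three classes, it is not tame, by Lemma 7.2. Then $\mathrm{SL}_1[\mathcal P]$ is undecidable by Theorem 3.5(1). Lemma 7.1 transfers undecidability to $\mathrm{SL}^-[\mathcal P]$, and Lemma 2.1 excludes an axiomatisation.

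If $\mathcal P$ is CMSO-definable and lies in one of the classes, Theorem 3.5(2) gives the PSPACE upper bound. Hardness already holds for $\mathrm{SL}^-[\emptyset]$ [CYO01].

It remains to decide invariance under each operation. Extend the structure of $(\bar a,h)$ with an isolated element $\ell$. The universe and the field relation after the operation are first-order definable from $u$ and $\ell$. So failure of invariance is expressed by a CMSO sentence over one-field heaps with an extra isolated element. These structures form a first-order definable class of treewidth at most two. CMSO satisfiability is decidable over finite structures of any fixed treewidth [CE12]. ∎

*Proof of Corollary 3.7.* Let $(\bar a,h)$ be the given model, and let $w$ be allocated at distance at least two from $\bar a$.

Suppose that $\mathcal P$ is target-blind. In every cell with source outside $\bar a$, we can rename $w$ to a fresh location unless $w$ is that source. We obtain a model in which $w$ is allocated but unreachable.

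Suppose that $\mathcal P$ is source-blind. Then Lemma 4.1, with $X=\bar a$, gives a model with a cell at a fresh source, which is again unreachable.

Both cases contradict garbage-freeness, so $\mathcal P$ is not tame. Apply Theorems 3.5 and 3.6, using Lemma 7.2 for the latter. For the last sentence of the corollary, note that at most $(k+1)|\bar a|$ locations are within distance one of $\bar a$. ∎

## 8. Related work

**Decidable extensions.** The PSPACE bound for the logic without predicates is due to Calcagno, Yang and O'Hearn [CYO01]. The reduction to core formulae goes back to Lozes [Loz04] and underlies the calculi of [DLM20, DLM21a]. Demri, Galmiche, Larchey-Wendling and Méry [DGLM17] obtain PSPACE for one quantified variable, using test formulae that count, among other things, loops and predecessors. Such tests belong to $\mathcal C_1$. Section 4 extends this counting method to all tame CMSO-definable families, including those that observe how unboundedly many unnamed cells share their targets.

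**Undecidable extensions.** The closest work is [DLM21b]. We use its undecidability theorem as the source of one reduction, and its idea of storing first-order variables in cells. That theorem rests on the undecidability of first-order separation logic [BDL12]. The proofs in [DLM21b] define auxiliary atoms from specific reachability predicates, whereas ours work for any non-tame family. For instance, Theorem 3.6 shows that $\mathsf{reach}(x,y)=3$ alone suffices. Matheja, Pagel and Zuleger [MPZ23] prove undecidability of unguarded connectives with user-supplied inductive definitions. Corollary 3.7 shows that, in the presence of all connectives and of field comparisons, any single unbounded garbage-free predicate suffices.

**Restricting the logic or changing its semantics.** Lists can be combined with guarded or restricted uses of the wand [Man18, MPZ23], or with a stronger notion of separation [PZ22]. Completeness can also be obtained for weaker semantics of inductive predicates [EMS26]. Corollary 3.7 shows that some departure of this kind is unavoidable.

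**Related ideas.** Least supports and the freshness quantifier come from nominal techniques [GP02]. The contrast between one and two visible locations resembles the dividing line of Baldwin and Shelah [BS85] between structures that decompose and structures that code grids. We do not use their results.

## 9. Conclusion

For CMSO-definable predicates, tameness is exactly the condition under which $\mathrm{SL}_k[\mathcal P]$ is axiomatisable. For the one-field logic, this gives three maximal classes and no complexity between PSPACE and non-axiomatisability. In every positive case, formulae reduce to counting statements of the kind on which the method of [DLM21a] relies.

Three questions remain. Our positive results are decision procedures, and we do not provide small-step Hilbert calculi for the tame logics. For $k\ge2$, we have not shown that the EXPSPACE bound is optimal. Finally, for $k\ge2$ our negative results use the atoms $x.i=y.j$, and the classification without them is open.
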